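\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\mcl}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Spanning edge-colored subdivisions in expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lund and Xu showed that families of pseudorandom graphs contain all nearly spanning edge-colored subdivisions of $K_\Delta$ with long enough paths. We prove a spanning version. Any $t$ $(n,d,\lambda)$-graphs on a common vertex set with $d/\lambda\ge Ct^{20}$ contain every edge-colored subdivision of $K_\Delta$ with at most $n$ vertices, provided that $\Delta\le(1-\eps)d$, the paths have length at least $C\log n/\log(d/\lambda)$, and either $t=1$ or $d\ge\log^4n$. The case $t=1$ proves, in a stronger form, a conjecture of Lee, Pavez-Sign\'e and Petrov on nearly balanced spanning subdivisions. For jumbled graphs with no degree hypothesis, we reduce the number of unused vertices to the optimal order for fixed $t$, in the same range of densities. This applies to distance graphs over finite fields.
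\end{abstract}

\section{Introduction}

A central question about pseudorandom graphs is which large subgraphs they are forced to contain. We study it when the host is a family of graphs on one vertex set, and the target is a subdivision in which the length of every path and the color of every edge are prescribed. Our aim is to use all vertices of the host.

Friedman and Pippenger \cite{FP} embedded trees in expanders one leaf at a time. Their process can also be run backwards, which makes it possible to close cycles \cite{Gle,Mon,DKN}. This is the roll-back method. Building on work of Chakraborti and Lund \cite{CL}, Lund and Xu \cite{LX} developed it for families of graphs, and Christoph, Martinsson and Milojevi\'c \cite{CMM} did so independently. The method needs spare room in which to grow temporary trees, so by itself it cannot produce a spanning subgraph. We remove this limitation by adding a covering lemma and an absorber, both of which respect arbitrary color patterns.

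\subsection{Notation and definitions for graphs}

Let $\mcl G=\{G_1,\dots,G_t\}$ be a family of graphs on a common vertex set $V$. A \emph{colored graph} $\mcl H$ has its edges colored by $[t]$. An \emph{embedding} of $\mcl H$ in $\mcl G$ is an injection $V(\mcl H)\to V$ that sends every edge of color $i$ to an edge of $G_i$. If one exists, then $\mcl G$ \emph{contains} $\mcl H$. The \emph{paths} of a subdivision of $F$ are the paths that replace the edges of $F$. Logarithms are natural unless a base is shown.

For $X\subseteq V\times[t]$ and $Y\subseteq V$, let $e(X,Y)$ count the pairs $((v,i),y)\in X\times Y$ with $vy\in E(G_i)$, and let $\Gamma(X)$ be the set of $y\in V$ with $e(X,\{y\})>0$. The family is \emph{$s$-joined} if $e(X,Y)>0$ whenever $|X|,|Y|\ge s$. It is \emph{$(p,\beta)$-jumbled}, where $0<p<1\le\beta$, if always
\[
\bigl|e(X,Y)-p|X||Y|\bigr|\le\beta\sqrt{|X||Y|}.
\]
Both properties pass to induced subfamilies $\mcl G[U]$. The case $t=1$ defines them for a single graph. By the Cauchy--Schwarz inequality, $t$ graphs that are each $(p,\beta)$-jumbled form a $(p,\sqrt t\beta)$-jumbled family \cite[Proposition 1.1]{LX}. For such graphs on $n$ vertices we write
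\[
K=pn/\beta .
\]
An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose nontrivial eigenvalues have absolute value at most $\lambda$. It is $(d/n,\lambda)$-jumbled, so in this case $K=d/\lambda$.

\subsection{Embedding spanning subdivisions of complete graphs}

Our starting point is the following theorem.

\begin{theorem}[{Lund and Xu \cite[Theorem 1.3]{LX}}]\label{th:LX}
Let $\mcl G$ consist of $t$ $(p,\beta)$-jumbled graphs on $n$ vertices. Put $s=\lceil2\sqrt t\,n/K\rceil$ and $\ell=2\lceil\log s/\log(D-1)\rceil+5$, where $D\ge3$. If $8/\ell<c<1$ and $3\le\Delta\le(1-c)pn$, then $\mcl G$ contains every colored subdivision of $K_\Delta$ that has paths of length at least $\ell$ and at most $n-10sD/c$ vertices.
\end{theorem}

At least $60\sqrt t\,n/K$ vertices are left unused here. Our main result is as follows.

\begin{theorem}\label{th:main}
For every $0<\eps<1/2$ there is $C$ with the following property. Let $\mcl G$ consist of $t$ $(p,\beta)$-jumbled graphs on $n$ vertices, where $K\ge Ct^{20}$, and either $t=1$ or $pn\ge\log^4n$. Let $2\le\Delta\le(1-\eps)pn$, and let $\mcl H$ be a colored subdivision of $K_\Delta$ whose paths have length at least $C\log n/\log K$. Then $\mcl G$ contains $\mcl H$ in each of the following cases:
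\begin{enumerate}[label=(\roman*)]
\item $|V(\mcl H)|\le n$, and all degrees in all $G_i$ lie between $\eps pn$ and $pn/\eps$;
\item $|V(\mcl H)|\le n-17tn/K^2$.
\end{enumerate}
\end{theorem}

For fixed $t$, the loss in (ii) has the optimal order. Indeed, suppose that an $n$-vertex graph consists of a $(p,\beta/2)$-jumbled graph and $x\le n/(16K^2)$ isolated vertices. These vertices add at most $2p\sqrt{xn}\le\beta/2$ to the second parameter, so the graph is $(p,\beta)$-jumbled. The order of the path length cannot be improved in general either, since the Ramanujan graphs of \cite{LPS} have girth $\Omega(\log n/\log K)$.

Spanning clique subdivisions of a single $(n,d,\lambda)$-graph were studied by Lee, Pavez-Sign\'e and Petrov \cite{LPP}. When $d/\lambda\ge C$ and $\Delta\le c\min\{d,\sqrt{n/\log n}\}$, they found a spanning subdivision of $K_\Delta$ in which one path is much longer than the others. To obtain a \emph{nearly balanced} one, whose path lengths differ by at most one, they needed $d/\lambda\ge C\log^3n$ and $\Delta\le c\min\{d,\sqrt{n/\log^3n}\}$. They conjectured that the first pair of conditions suffices \cite[Conjecture 1.3]{LPP}. Theorem~\ref{th:main} proves this, with a larger range of $\Delta$.

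\begin{corollary}
For every $0<\eps<1/2$ there are $C,c>0$ such that every $(n,d,\lambda)$-graph with $d/\lambda\ge C$ contains a nearly balanced spanning subdivision of $K_\Delta$ whenever
\[
2\le\Delta\le\min\Bigl\{(1-\eps)d,\ c\sqrt{n\log(d/\lambda)/\log n}\Bigr\}.
\]
\end{corollary}

\begin{proof}
The nearly balanced subdivision on $n$ vertices has paths of length at least $n/\Delta^2\ge c^{-2}\log n/\log K$. Take $c=C^{-1/2}$ and apply Theorem~\ref{th:main}(i).
\end{proof}

We deduce Theorem~\ref{th:main} from a statement about subdivisions of arbitrary graphs.

\begin{theorem}\label{th:general}
For every $0<\eps<1/2$ there is $C$ with the following property. Let $\mcl G$ consist of $t$ $(p,\beta)$-jumbled graphs on $n$ vertices, with $K\ge Ct^{20}$ and all degrees between $\eps pn$ and $pn/\eps$. Let $F$ be a graph with no isolated vertices and maximum degree at most $(1-\eps)pn$. Suppose that
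\[
\text{(a) } pn\ge\tfrac12\log^4n,\qquad\text{or}\qquad\text{(b) } t=1\text{ and }e(F)\le n^{0.01}.
\]
Then $\mcl G$ contains every colored subdivision $\mcl H$ of $F$ that has at most $n$ vertices and paths of length at least $C\log n/\log K$.
\end{theorem}

In particular, case (a) gives Hamilton cycles, and cycle factors with long cycles, in every color pattern. For random hosts, Hamilton cycles in every pattern were found in \cite{CMM}, and uncolored spanning subdivisions of bounded degree with paths of optimal length were found by Cohen Antonir, Lichev and Zhukovskii \cite{CLZ}.

One would like Theorem~\ref{th:main} to hold for all densities and all $t$, assuming only $K\ge C\sqrt t$. We do not prove this, and Theorem~\ref{th:LX} is not superseded in the missing ranges or when $c\to0$. Our absorber needs many subpaths with the same color pattern, which is why $K$ must exceed a large power of $t$ (the exponent $20$ is not optimized). For $pn<\log^4n$ we use rotations, and these do not preserve color patterns.

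\subsection{Embedding distance graphs into subsets of finite vector spaces}

Let $q$ be an odd prime power and let $m\ge2$. For $r\in\mathbb F_q^*$, join $x,y\in\mathbb F_q^m$ when $\sum_j(x_j-y_j)^2=r$. This graph is $(q^{-1},2q^{(m-1)/2})$-jumbled; see \cite[Proposition 1.6]{LX}. Taking $t$ distances as the colors, Lund and Xu embedded subdivisions in a set $E\subseteq\mathbb F_q^m$ while leaving $O(\sqrt t\,q^{(m+1)/2})$ points unused. For few distances we can leave far fewer.

\begin{corollary}
There is an absolute constant $C$ with the following property. Fix $t$ nonzero distances, let $E\subseteq\mathbb F_q^m$, and suppose that $K=|E|/(2q^{(m+1)/2})\ge Ct^{20}$. Let $\mcl H$ be a subdivision of $K_\Delta$, where $2\le\Delta\le2|E|/(3q)$, with paths of length at least $C\log|E|/\log K$ and with one of the $t$ distances assigned to each edge. If
\[
|V(\mcl H)|\le|E|-68\,t\,q^{m+1}/|E|,
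\]
then $E$ contains a copy of $\mcl H$ with the assigned distances.
\end{corollary}

\begin{proof}
We have $|E|/q\ge|E|^{1/3}\ge\log^4|E|$, so Theorem~\ref{th:main}(ii) applies with $\eps=1/3$.
\end{proof}

Section~\ref{sec:tools} develops the covering lemma and the absorber. Theorems~\ref{th:general} and~\ref{th:main} are proved in Section~\ref{sec:proof}.

\section{Covering and absorbing with roll-back}\label{sec:tools}

We first recall the framework of \cite{LX}. A graph is \emph{rooted} if some of its vertices are marked as roots, and deleting the edges between roots leaves a forest with exactly one root in each component. Every non-root then has a parent. Up to the end of Lemma~\ref{lem:absorber}, $\mcl G$ is an $s$-joined family on $N$ vertices, and $D,\ell$ are integers with
\[
D\ge300,\qquad \ell\ge2\lceil\log s/\log(D-1)\rceil+3 .
\]

\begin{definition}
Let $\phi$ be an embedding of a colored rooted graph $\mcl H$. Let $\deg_i(v)$ be the number of edges of color $i$ at $\phi^{-1}(v)$, or $0$ if $v$ is unused. Let $P_\phi$ be the set of pairs $(\phi(x),i)$ such that $x$ is a non-root joined to its parent in color $i$. We call $\phi$ \emph{good} if every $X\subseteq V\times[t]$ with $|X|\le2s$ satisfies
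\[
|\Gamma(X)\setminus\phi(V(\mcl H))|\ge\sum_{(v,i)\in X}\bigl(D-\deg_i(v)\bigr)+|P_\phi\cap X|.
\]
\end{definition}

Call $R\subseteq V$ a \emph{reservoir} if $|\Gamma(X)\cap R|\ge D|X|$ whenever $|X|\le2s$. Any embedding of isolated roots that avoids a reservoir is good.

\begin{lemma}[{\cite[Lemmas 2.4, 2.5, 2.9 and 2.10]{LX}}]\label{lem:rollback}
Consider colored rooted graphs with maximum degree at most $D$ and at most $N-5sD$ vertices. Under each of the following changes to the graph, a good embedding restricts or extends to a good embedding:
\begin{enumerate}[label=(R\arabic*)]
\item deleting a non-root leaf;
\item adding an edge of color $i$ between two vertices whose images are adjacent in $G_i$;
\item attaching a new non-root leaf by an edge of any color;
\item joining two vertices by a new path of length at least $\ell$, colored in any way.
\end{enumerate}
In (R2) and (R4), the vertices of the new edge or path and their ancestors become roots.
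\end{lemma}

We often identify a graph with its image. Our first goal is to steer paths through a prescribed set of vertices. Montgomery \cite{Mon} proved covering results of this kind for uncolored trees. With colors, a vertex that is a dead end at one position of a path may be useful at the next. We therefore advance many partial paths at once, and prune them so that they share most of their vertices.

\begin{lemma}\label{lem:chain}
Suppose we have a good embedding of a graph with maximum degree at most $D$ and at most $N-13sD$ vertices, including a set $X$ of $m\ge6$ isolated roots. Put $a=\lfloor m/6\rfloor$, let $k\ge0$ be least with $a(D-1)^k\ge s$, and put $g=2k+1$. Let $P$ be a colored path of length $rg$, where $r\le a$. Then we can add a copy of $P$, keeping the embedding good, whose vertices in positions $0,g,\dots,rg$ lie in $X$ and whose other vertices are new.
\end{lemma}

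\begin{proof}
Split $P$ into $r$ blocks of length $g$. A \emph{$j$-link} from $x\in X$ to $x'\in X$ is a path colored like the $j$th block. It consists of pendant paths of length $k$ at $x$ and at $x'$, made with (R3), and a middle edge of $\mcl G$ that has not been added to the embedded graph.

For $j=0,\dots,r$ we construct an auxiliary forest $T_j$ on at most $3a$ vertices of $X$. It has levels $0,\dots,j$ and exactly $a$ leaves, all on level $j$. Each edge from level $i-1$ to level $i$ is represented by an $i$-link. Links with different initial vertices are internally disjoint, and the only vertices added so far are those on links. Let $T_0$ be any $a$ vertices of $X$.

Given $T_j$ with $j<r$, choose $3a$ vertices of $X$ outside it as candidates. Use (R3) to grow a complete $(D-1)$-ary tree of height $k$ from each leaf of $T_j$, with levels colored by the first $k$ colors of block $j+1$. Do the same from each candidate, using the last $k$ colors in reverse order. Degrees stay at most $D$. If $k=0$, no vertices are added. Otherwise $ak\le a(D-1)^{k-1}<s$, so the links and trees have at most $6ak+8a(D-1)^k\le8sD$ new vertices in total. Thus Lemma~\ref{lem:rollback} applies.

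Any $a$ of these trees have at least $s$ leaves together. By joinedness in the middle color of the block, fewer than $a$ candidates fail to receive a $(j+1)$-link from a leaf of $T_j$. Attach $2a$ successful candidates as level $j+1$, and list them in depth-first order. Consider the subforest formed by the first $a$ of them and their ancestors, and the one formed by the last $a$ and their ancestors. A vertex in both is an ancestor of the two middle candidates, so there is at most one on each of the levels $0,\dots,j$. The orders of the two subforests therefore sum to at most $5a+j+1\le6a$. Let $T_{j+1}$ be the smaller one, and use (R1) to delete all added vertices that are not on its links.

Finally, keep one root-to-leaf path of $T_r$, delete the other links with (R1), and add the $r$ middle edges with (R2).
\end{proof}

\begin{lemma}[Covering Lemma]\label{lem:cover}
Let $s\ge\ell^2$. Suppose we have a good embedding of $\mcl H_0$ together with a further set $X$ of isolated roots. Let $\mcl H$ be obtained from $\mcl H_0$ by joining pairs of its vertices by internally disjoint new colored paths, each of length at least $3\ell$, with total length $\Lambda\ge15|X|+250s$. Suppose that $\mcl H$ has maximum degree at most $D$ and at most $N-13sD$ vertices. Then the embedding of $\mcl H_0$ extends to a good embedding of $\mcl H$ in which the new paths cover $X$.
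\end{lemma}

\begin{proof}
The new paths contain at least $\Lambda/(5\ell)$ subpaths of length $\ell$ that are at distance at least $\ell$ from each other and from $\mcl H_0$. Call them slots, and treat them one at a time. Suppose that $m$ vertices of $X$ are still uncovered. If $m\ge6\ell$, apply Lemma~\ref{lem:chain} with $r=\lfloor\ell/g\rfloor\le a$ to the first $rg$ edges of the next slot. This covers more than $\ell/g$ vertices of $X$. If $0<m<6\ell$, map one vertex of the next slot to an uncovered vertex.

Since $a\ge m/12$, we have $g\le f(m)$, where $f(m)=3+2\max\{0,\log_2(12s/m)\}$. Charge $f(m')$ when the number of uncovered vertices drops from $m'$ to $m'-1$. As $f$ is nonincreasing, each slot of the first kind is charged more than $\ell$. The total charge is at most $3|X|+24s\log_2e\le3|X|+35s$. So the number of slots needed is at most
\[
\frac{3|X|+35s}{\ell}+6\ell\le\frac{3|X|+41s}{\ell}\le\frac{\Lambda}{5\ell}.
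\]
Between applications of Lemma~\ref{lem:chain}, the embedded graph has at most $|V(\mcl H_0)|+4|X|+41s\le|V(\mcl H)|$ vertices, as that lemma requires. Once $X$ is covered, the missing parts of $\mcl H$ are paths of length at least $\ell$. Add them with (R4).
\end{proof}

Next we build the absorber. It is organized by a template of Montgomery \cite[Lemma 10.7]{Mon}: for every $h\ge h_0$ there is a bipartite graph of maximum degree at most $100$, with classes $X$ and $Y\cup Z$, where $|X|=3h$ and $|Y|=|Z|=2h$, that has a perfect matching after any $h$ vertices of $Z$ are deleted. Our gadget is related to the comparators of Hyde, Morrison, M\"uyesser and Pavez-Sign\'e \cite{HMMP}. It shifts short, identically colored subpaths cyclically, so that all endpoints and colors are preserved.

The \emph{ends} of a linear forest are its vertices of degree at most one.

\begin{lemma}[Absorber Lemma]\label{lem:absorber}
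Let $h\ge h_0$. Let $\mcl F$ be a colored linear forest with set of ends $E$, whose nontrivial components have length at least $\ell$. Suppose that $\mcl F$ contains $1000\ell(h+t^{\ell+3})$ subpaths of length $\ell+3$ at distance at least $\ell$ from each other and from $E$. Then there is a colored graph $\mcl F^*$ with $|V(\mcl F)|+h$ vertices and maximum degree at most $200$, containing $E$ and a set $Z$ of $2h$ other vertices, such that:
\begin{enumerate}[label=(A\arabic*)]
\item $\mcl F^*$ can be built by (R3) and (R4) from $E\cup Z$ and $14h$ further vertices, all initially isolated;
\item for every $Z'\subseteq Z$ of size $h$, the graph $\mcl F^*-Z'$ contains a spanning colored copy of $\mcl F$ that fixes $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $J=\ell+3$ and orient the given subpaths. They have at most $t^J$ color patterns. Hence we can form $3h$ disjoint groups, each of $200\ell+1$ subpaths with a common pattern. Assign one group to each vertex of the class $X$ of the template, and add $Y\cup Z$ to $\mcl F$ as new vertices.

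Fix $x\in X$, and let $c_1,\dots,c_J$ be the pattern of its group. Choose one subpath $w_0w_1\cdots w_J$ in the group, and delete the vertex $w_1$ and the edge $w_{J-1}w_J$. To each template neighbor $u$ of $x$ assign $2\ell$ further subpaths of the group. Write them as $v^i_0\cdots v^i_J$ for $1\le i\le2\ell$, and put $v^0_j=v^{2\ell+1}_j=w_j$. Add the following edges:
\begin{align*}
\text{in color }c_1:&\quad v^i_0v^{i+1}_1\ \ (0\le i<\ell)\quad\text{and}\quad v^\ell_0u;\\
\text{in color }c_2:&\quad uv^{\ell+1}_2\quad\text{and}\quad v^i_1v^{i+1}_2\ \ (\ell<i\le2\ell);\\
\text{in color }c_J:&\quad v^{i+1}_{J-1}v^i_J\ \ (0\le i\le2\ell).
\end{align*}
Doing this for all $x$ and $u$ gives $\mcl F^*$. We added $4h$ vertices and deleted $3h$, and all degrees are at most $200$.

For (A2), take a perfect matching of the template minus $Z'$. If $x$ is matched to $u$, then for $0\le i\le2\ell$ we replace the subpath from $v^i_0$ to $v^i_J$ by
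\[
v^i_0,\ z_i,\ v^{i+1}_2,\ v^{i+1}_3,\ \dots,\ v^{i+1}_{J-1},\ v^i_J,
\qquad\text{where}\quad
z_i=\begin{cases}v^{i+1}_1&i<\ell,\\ u&i=\ell,\\ v^i_1&i>\ell.\end{cases}
\]
These paths are disjoint and have the pattern $c_1,\dots,c_J$. Together they use the original vertices, with $u$ in place of $w_1$. All other subpaths stay as they are.

For (A1), start from $E\cup Y\cup Z$ and the four vertices $w_0,w_2,w_{J-1},w_J$ of each group. Add the paths $w_2\cdots w_{J-1}$, which have length $\ell$. For each template edge $xu$ add the three paths
\[
w_0v^1_1v^1_0\cdots v^\ell_1v^\ell_0u,\qquad
uv^{\ell+1}_2v^{\ell+1}_1\cdots v^{2\ell}_2v^{2\ell}_1w_2,\qquad
w_Jv^1_{J-1}v^1_J\cdots v^{2\ell}_{J-1}v^{2\ell}_Jw_{J-1}.
\]
Then add $v^i_1\cdots v^i_{J-1}$ for $i\le\ell$. For $i>\ell$, add $v^i_2\cdots v^i_{J-1}$ and the leaf $v^i_0$. All these paths have length at least $\ell$, and so do the remaining parts of $\mcl F$, which we add last.
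\end{proof}

We finish with two facts about jumbledness.

\begin{lemma}\label{lem:expand}
Let $\mcl G$ be a $(p,\beta')$-jumbled family, and let $s>\beta'/p$. Then $\mcl G$ is $s$-joined. If every vertex of a set $U$ has more than $2psD+\beta'\sqrt D$ neighbors in $R$ in each color, then $|\Gamma(X)\cap R|\ge D|X|$ for all $X\subseteq U\times[t]$ with $|X|\le2s$.
\end{lemma}

\begin{proof}
The first claim is immediate. If $Y=\Gamma(X)\cap R$ has fewer than $D|X|$ vertices, then $e(X,R)=e(X,Y)\le(2psD+\beta'\sqrt D)|X|$, contradicting the degree assumption.
\end{proof}

The use of random submatrices to pass pseudorandomness to random subsets is due, in this context, to Ferber, Han, Mao and Vershynin \cite{FHMV}.

\begin{lemma}\label{lem:inherit}
Let $G$ be a $(p,\beta)$-jumbled graph on $n\ge3$ vertices, with $K\ge2$ and maximum degree at most $pn/\eps$. Let $U$ contain each vertex independently with probability $\rho$. With probability at least $1-n^{-2}$, the graph $G[U]$ is $(p,\beta')$-jumbled for some
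\[
\beta'=O_\eps\bigl(\rho\beta\log K+\sqrt{\rho pn\log n}+\log n\bigr).
\]
\end{lemma}

\begin{proof}
We use two results about a real symmetric $n\times n$ matrix $M$ with zero diagonal. Suppose that its rows have $\ell_1$-norm at most $r\ge\beta$, and that $|x^TMy|\le\beta\|x\|\|y\|$ for all $0/1$ vectors $x,y$ with disjoint supports. Then $\|M\|=O(\beta(1+\log(r/\beta)))$, by Bilu and Linial \cite[Lemma 3.3]{BL}. Suppose that its entries have absolute value at most $1$ and its columns have Euclidean norm at most $c$. Then, by Tropp \cite[Theorem 1.1]{Tro}, for $q=2\log n$,
\[
\bigl(\mathbb E\,\|M[U,U]\|^q\bigr)^{1/q}=O\bigl(\rho\|M\|+c\sqrt{\rho q}+q\bigr).
\]
Let $M$ be the adjacency matrix of $G$ with $p$ subtracted from each off-diagonal entry. We may take $r=c^2=2pn/\eps$. Since $G[U]$ is $(p,\|M[U,U]\|+1)$-jumbled, Markov's inequality completes the proof.
\end{proof}

\section{Embedding spanning subdivisions}\label{sec:proof}

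We begin with the part of the proof of Theorem~\ref{th:general} that is common to both cases. Put $d=pn$, so that $K\le d\le n$ and $t\le K^{1/20}$. Implicit constants may depend on $\eps$, and $o(1)$ tends to zero as $K\to\infty$, uniformly in the other parameters. Set
\[
\eta=\frac{\eps}{2000},\qquad\gamma=K^{-9/40},\qquad D=\lceil K^{1/5}\rceil+1,\qquad\ell=2\Bigl\lceil\frac{\log n}{\log(D-1)}\Bigr\rceil+3 .
\]
Then $\ell\le10\log n/\log K+5\le15\log n/\log K$, and
\begin{equation}\label{eq:param}
\gamma D=o(1),\qquad\sqrt t\beta=o(\gamma d),\qquad t^{\ell+3}\le n^{1/2}K^{2/5}\le n^{0.9}.
\end{equation}
For $\rho\le1$ with $\rho=\Omega(\log^{-2}n)$, put $s(\rho)=\lceil2\gamma\rho n\rceil$. Note that $s(\rho)\ge\ell^2$ and $s(\rho)D=o(\rho n)$. Lemma~\ref{lem:expand} gives the following.
\begin{itemize}
\item[$(*)$] If $\mcl G[U]$ is a $(p,\gamma\rho d)$-jumbled family, then it is $s(\rho)$-joined. If also every vertex of $U$ has $\Omega(\rho d)$ neighbors in $R\subseteq U$ in each color, then $R$ is a reservoir in $\mcl G[U]$ for $s=s(\rho)$.
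\end{itemize}

For large $C$, the paths of $\mcl H$ have length at least $L=\lceil\max\{8\ell+2,100/\eps\}\rceil$, and this is all we use about them. We may assume that $|V(\mcl H)|=n$. To arrange this, add a path component if more than $L$ vertices are missing, and add isolated vertices otherwise. Now $F$ has gained at most one edge, or at most $L$ isolated vertices. Let $B$ be the set of branch vertices. Then $\mcl H^-=\mcl H-B$ is a linear forest whose paths have length at least $8\ell$ and total length at least $n/2$.

The stars of $\mcl H$ centered at $B$ are disjoint and have at most $4n/(L-1)+L\le\eps n/4$ vertices. As in \cite{LX}, they can be embedded greedily, avoiding any given set of at most $\eps n/4$ vertices. Indeed, let $|U|\ge(1-\eps/2)n$, and suppose that each $v\in U$ has fewer than $(1-\eps)d$ neighbors in $U$ in some color $i(v)$. The set $X$ of pairs $(v,i(v))$ then satisfies
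\[
(1-\eps)d|U|>e(X,U)\ge p|U|^2-\sqrt t\beta|U|,
\]
contradicting \eqref{eq:param}. So $U$ has a vertex at which any of the stars can be centered.

Once the stars are placed, it remains to embed $\mcl H^-$ in $V\setminus B$ with its ends in the given positions. A \emph{system of cells} in a linear forest is a set of subpaths of length $6\ell$ at distance at least $\ell$ from each other and from the ends. A path of length $q\ge8\ell$ has a system of at least $q/(15\ell)$ cells.

\subsection{Large degree}

The absorber can deal with only about $n/\ell^2$ vertices. We reduce the leftover to this size by passing it through random sets of geometrically decreasing size, as in iterative absorption \cite{BKLO}.

\begin{proof}[Proof of Theorem~\ref{th:general}(a)]
Put $\rho_i=2^{-i}\eta$ and $s_i=s(\rho_i)$. Let $m\ge1$ be least with $\rho_m\le10^{-6}\ell^{-2}$, so that $\rho_m=\Omega(\log^2K/\log^2n)$. We claim that $d/\sqrt K=\Omega(\log^3n)$. If $p>1/2$, this follows from $K\le d$ and $d>n/2$. If $p\le1/2$, jumbledness applied to a vertex and its neighborhood gives $\beta\ge\sqrt{\eps d}/2$. Then $K=O(\sqrt d)$, and $d/\sqrt K=\Omega(d^{3/4})$ as claimed. Hence
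\begin{equation}\label{eq:dense}
\sqrt K\log n=o(\rho_md).
\end{equation}

\emph{Random sets.} Choose disjoint sets $R_0,\dots,R_m,T_1,\dots,T_m$ by placing each vertex independently in $R_i$ with probability $\rho_i$ and in $T_i$ with probability $\rho_i$. Put $U_0=U_1=V$, and $U_i=R_{i-1}\cup R_i\cup T_i$ for $i\ge2$. By \eqref{eq:dense}, Chernoff's bound and Lemma~\ref{lem:inherit}, there is an outcome in which:
\begin{itemize}
\item $R_i$ and $T_i$ have size $(1+o(1))\rho_in$;
\item every vertex has at least $\eps\rho_id/2$ neighbors in $R_i$ in each color;
\item for $i\ge2$, each graph of $\mcl G[U_i]$ is $(p,\rho_idK^{-1/4})$-jumbled.
\end{itemize}
Remove a vertex from $R_m$ if necessary, so that $|R_m|=2h$ is even. Using $\sqrt t\le K^{1/40}$ for $i\ge2$ and \eqref{eq:param} for $i\le1$, we see that $\mcl G[U_i]$ is a $(p,\gamma\rho_id)$-jumbled family. By $(*)$, it is $s_i$-joined and has $R_i$ as a reservoir. The same holds for every induced subfamily of it that contains $R_i$. Embed the stars outside all the sets $R_i$ and $T_i$.

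\emph{Dividing the target.} Put $x_i=\lceil\rho_in/100\rceil$ for $0\le i<m$, and $x_m=h$. For $1\le i\le m$ put
\[
n_i=x_{i-1}+|R_i|-x_i,\qquad\text{so that}\qquad0.5\rho_in\le n_i\le1.1\rho_in .
\]
Write $n_i$ as a sum of $\lfloor n_i/(3\ell)\rfloor$ integers from $[3\ell,6\ell-1]$. Fix a system of at least $n/(30\ell)$ cells in $\mcl H^-$. For each summand, take a new cell and choose in it a subpath with that many internal vertices. Call these subpaths the \emph{$i$-segments}. This uses at most $\eta n/\ell$ cells in total.

Let $\mcl F$ be obtained from $\mcl H^-$ by deleting the internal vertices of all segments. Since $h\le10^{-6}n/\ell^2$ and $t^{\ell+3}\le n^{0.9}$, more than $1000\ell(h+t^{\ell+3})$ cells remain. So Lemma~\ref{lem:absorber} gives $\mcl F^*$ and $Z$.

\emph{Stage $0$.} Work in $V_0=V\setminus(B\cup R_1\cup\dots\cup R_{m-1})$. The ends of $\mcl H^-$ are already placed. Map the ends of the $i$-segments into $T_i$, map $Z$ onto $R_m$, and map the $14h$ further vertices from (A1) to other vertices of $V_0\setminus R_0$. This embedding of isolated roots is good, as it avoids $R_0$. Since $\sum_in_i=x_0+\sum_{i=1}^{m-1}|R_i|+h$, we have
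\[
|V(\mcl F^*)|=n-|B|-\sum_in_i+h=|V_0|-x_0,
\]
and $x_0\ge5s_0D$. By (A1) and Lemma~\ref{lem:rollback}, we can embed $\mcl F^*$ in $V_0$. Let $X_0$ be the set of $x_0$ unused vertices of $V_0$.

\emph{Stage $i$, for $1\le i\le m$.} We are given a set $X_{i-1}\subseteq U_i$ of size $x_{i-1}$, disjoint from $R_i$. Let $V_i\subseteq U_i$ consist of $X_{i-1}$, $R_i$ and the ends of the $i$-segments. Regard $V_i\setminus R_i$ as a set of isolated roots. This is a good embedding in $\mcl G[V_i]$. The $i$-segments have total length at least
\[
n_i\ge0.5\rho_in\ge15x_{i-1}+250s_i ,
\]
and they have $|V_i|-x_i\le|V_i|-13s_iD$ vertices. By Lemma~\ref{lem:cover}, we can embed them in $V_i$ so that they cover $X_{i-1}$. The unused vertices of $V_i$ form a set $X_i\subseteq R_i$ of size $x_i$.

After stage $m$, the segments meet the image of $\mcl F^*$ exactly in their ends and in the set $Z'=R_m\setminus X_m$, which has size $h$. By (A2), $\mcl F^*-Z'$ contains a copy of $\mcl F$ with the same ends. Together with the segments and the stars, it forms a copy of $\mcl H$.
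\end{proof}

\subsection{One color and arbitrary degree}

Now let $\mcl G=\{G\}$ and $s=s(1)$. The degree may be constant, so sparse random sets are of no use. Instead we cover the leftover by a cycle, using the following theorem of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov.

\begin{theorem}[\cite{DMMPS}]\label{th:ham}
There is a constant $C_1$ such that a graph on $N\ge3$ vertices is Hamiltonian whenever every set $X$ with $|X|<N/(2C_1)$ has at least $C_1|X|$ neighbors outside $X$, and any two disjoint sets of size at least $N/(2C_1)$ are joined by an edge.
\end{theorem}

We must then cut this cycle into short pieces with ends at known vertices. We do so by P\'osa rotations \cite{Pos} in a linear forest, a technique also used in \cite{DMMPS}. Put $\delta=\eps\eta/2$.

\begin{lemma}[Splicing Lemma]\label{lem:splice}
Suppose that every vertex has at least $\delta d$ neighbors in each of the sets $W_1,\dots,W_4$. Let $\mcl L_1,\dots,\mcl L_4$ be vertex-disjoint linear forests in $G$ with $W_i\subseteq V(\mcl L_i)$, whose union $\mcl L$ consists of $w\le n^{0.3}$ paths of length $\lceil n^{0.7}\rceil$. Let $O$ be a cycle of length at least $n/2$, disjoint from $\mcl L$. Then $V(\mcl L)\cup V(O)$ can be partitioned into $w$ paths of $G$, each of length $O(n^{0.9})$, whose set of ends is that of $\mcl L$.
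\end{lemma}

\begin{proof}
Divide $O$ into at most $n^{0.1}$ windows, each with between $n^{0.9}$ and $2n^{0.9}$ edges. We cut one edge in each window in turn. Each cut will modify $O(\log n)$ paths of $\mcl L$, none of which has been modified before.

Consider one window. Let $Y_0$ consist of the ends of $\mcl L$ and the vertices of all paths modified so far, so that $|Y_0|=O(n^{0.8}\log n)$. For a set $Y$, let $Y^+$ be $Y$ together with its neighbors in the original forest $\mcl L$. Thus $|Y^+|\le3|Y|$. Starting from $Y=Y_0$, repeatedly add to $Y$ a vertex that has at least $\delta d/2$ neighbors in $Y^+$. If $y=|Y_0|$ vertices were added, jumbledness would give $\delta dy/2\le6py^2+\sqrt6\beta y$, which is false. So the process stops with $|Y|<2|Y_0|$.

Call the vertices of $V(\mcl L)\setminus Y^+$ \emph{pivots}. A pivot is an internal vertex of an unmodified path, and its two neighbors on that path lie outside $Y$. Every vertex outside $Y$ is adjacent to at least $\delta d/2$ pivots in each $W_i$. By Lemma~\ref{lem:expand}, every set $S\subseteq V\setminus Y$ with $|S|\le s$ is adjacent to at least $D|S|$ pivots in each $W_i$.

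Choose an edge $xx'$ of the window with $x,x'\notin Y$, and delete it. Join $x$ to a pivot $u\in W_1$, and delete an edge $uu'$ of $\mcl L$. This attaches to $x$ one part of the path through $u$, and that part leads to an end of $\mcl L$. Consider the forest formed by the other part and the unmodified paths of $\mcl L_2$. Call $u'$ its \emph{active end}. All its other ends are ends of $\mcl L$.

A \emph{rotation} joins the active end $z$ to a pivot $v\in W_2$ that still has exactly its two original edges, neither of them going to $z$, and deletes one of these edges, say $vv'$. If $v$ lies on the same path as $z$, we delete the edge on the side of $z$. The result is a linear forest on the same vertices, in which $v'\notin Y$ replaces $z$ as the active end.

Let $S_j$ be the set of active ends reachable by at most $j$ rotations. A pivot $v\notin S_j^+$ has its edges untouched by any sequence of at most $j$ rotations. So if such a $v\in W_2$ is adjacent to $S_j$, one of its neighbors in $\mcl L$ lies in $S_{j+1}$. Therefore $|S_{j+1}|\ge(D-3)|S_j|/2\ge2|S_j|$ as long as $|S_j|\le s$. After $O(\log n)$ rotations, at least $s$ active ends are reachable.

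Do the same for $x'$, using $\mcl L_3$ and $\mcl L_4$. The two forests are disjoint, and $G$ has an edge between their sets of reachable active ends. Perform the two corresponding sequences of rotations and add this edge. In total $O(\log n)$ paths of $\mcl L$ are modified. Apart from the two parts attached to $x$ and $x'$, their vertices now form paths of length $O(n^{0.7}\log n)$ between ends of $\mcl L$.

When all windows have been treated, $O$ has been cut into arcs of length at most $4n^{0.9}$. Each arc has been extended in both directions, by part of a single path of $\mcl L$, to an end of $\mcl L$. This gives the required partition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}(b)]
Place each vertex independently in one of the disjoint sets $W_0,\dots,W_5$, with probability $\eta$ each. The event that a given vertex $v$ has fewer than $\eta\deg(v)/2$ or more than $2\eta\deg(v)$ neighbors in a given $W_i$ has probability $e^{-\Omega(d)}$, and it depends on $O(d^2)$ other such events. By the local lemma, there is an outcome in which none of them occurs. Then
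\[
d|W_i|-\beta n\le e(V,W_i)\le2\eta\,e(V,V)\le2\eta(d+\beta)n,
\]
so $|W_i|\le3\eta n$. Every vertex has at least $\delta d$ neighbors in $W_i$, so $W_i$ is a reservoir by $(*)$. Embed the stars outside all the $W_i$.

\emph{The auxiliary graph.} Some paths of $\mcl H^-$ have length at least $3n^{0.95}$, since there are at most $n^{0.01}+1$ paths in all. Split each of these into an initial part of length $\lceil n^{0.95}\rceil$ and a final part. Let the final parts be $Q_1,\dots,Q_k$, with lengths $q_1,\dots,q_k$. Let $\mcl F$ be $\mcl H^-$ with the internal vertices of the $Q_j$ deleted, so that $|V(\mcl F)|=O(n^{0.96})$. Put
\[
b=\lceil0.92\log_2n\rceil,\qquad h=\lceil0.6\,k2^b\rceil=O(n^{0.93}).
\]
One initial part contains enough cells for Lemma~\ref{lem:absorber}, which gives $\mcl F^*$ and $Z$. We add three structures to $\mcl F^*$.
\begin{itemize}
\item Four new linear forests $\mcl L_1,\dots,\mcl L_4$, each consisting of $\lceil50\eta n^{0.3}\rceil$ paths of length $\lceil n^{0.7}\rceil$. Let $w\le n^{0.3}$ be the number of paths in their union $\mcl L$.
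\item For each $j\in[k]$, an \emph{adjuster} (compare \cite{LM}). It has vertices $\alpha_0,\dots,\alpha_b$, and $\alpha_i$ is joined to $\alpha_{i+1}$ by two paths, of lengths $\ell$ and $\ell+2^i$. Its ends $\alpha_0$ and $\alpha_b$ can thus be joined by a path of length $b\ell+y$ for every integer $0\le y<2^b$.
\item A \emph{switchboard}. Call the ends of the $Q_j$, of the adjusters and of $\mcl L$ \emph{terminals}, and let $\tau=4k+2w$ be their number. Attach to each terminal a complete binary tree of height $\lceil\log_2\tau\rceil$. For each pair of terminals, join a leaf of one tree to a leaf of the other by a path of length $\ell$, using each leaf at most once. Any disjoint pairs of terminals can now be joined by disjoint paths of length $\mu=2\lceil\log_2\tau\rceil+\ell$, which we call \emph{wires}.
\end{itemize}
The adjusters and the non-terminal vertices of the switchboard number at most $k(2^b+2b\ell+1)+O(n^{0.6}\log n)\le2h$. We take all these vertices to be vertices of $Z$. The resulting graph has maximum degree at most $D$ and at most $n/4$ vertices.

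We embed it in $V\setminus(B\cup W_5)$, with $W_0$ as the reservoir. As isolated roots take $W_1\cup\dots\cup W_4$, the ends of $\mcl H^-$, and the following $o(n)$ vertices, placed outside all the $W_i$: the other terminals, the vertices $\alpha_i$, the vertices of $Z$ in no adjuster and not in the switchboard, and the $14h$ vertices from (A1). Each $\mcl L_i$ has total length at least $50\eta n\ge15|W_i|+250s$. So four applications of Lemma~\ref{lem:cover} embed the $\mcl L_i$ with $W_i\subseteq V(\mcl L_i)$. Then add the adjusters, the switchboard and $\mcl F^*$, in this order, with (R3) and (R4).

\emph{The leftover.} Let $V'$ be the set of unused vertices outside $B$. Then $|V'|\ge n/2$ and $W_5\subseteq V'$. A set $X\subseteq V'$ with $|X|\le2s$ has at least $(D-1)|X|$ neighbors in $V'\setminus X$. A larger set has at least $|V'|-|X|-s$, by joinedness. As $s=o(n)$, Theorem~\ref{th:ham} shows that $G[V']$ has a Hamilton cycle. Lemma~\ref{lem:splice} now partitions $V(\mcl L)\cup V'$ into $w$ paths of length $O(n^{0.9})$ between terminals. Call them \emph{pieces}. Since $\mcl H$ has $n$ vertices and $|V(\mcl F^*)|=|V(\mcl F)|+h$,
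\begin{equation}\label{eq:count}
\text{the pieces have exactly }\ \sum_j(q_j-1)-h\ \text{ vertices in total.}
\end{equation}

\emph{Assembling the paths.} Define the weight of a piece to be its length plus $\mu$. Suppose that we divide the pieces into $k$ groups, of total weights $\omega_1,\dots,\omega_k$, and put $y_j=q_j-2\mu-b\ell-\omega_j$. By \eqref{eq:count}, the average $\bar y$ of the $y_j$ does not depend on the division, and
\[
k\bar y=h+k-w(\mu-1)-k(2\mu+b\ell)=(0.6+o(1))k2^b .
\]
The numbers $q_j-2\mu-b\ell-\bar y$ are positive and sum to the total weight. By listing the pieces and cutting the list into consecutive groups, we can make each $\omega_j$ differ from the $j$th of these numbers by $O(n^{0.9})$. Then $y_j=\bar y+O(n^{0.9})$, so $0\le y_j<2^b$.

To embed $Q_j$, start at one of its ends, run through the pieces of group $j$, pass through the $j$th adjuster along a path of length $b\ell+y_j$, and finish at the other end. Join consecutive parts by wires. The length is $\omega_j+2\mu+b\ell+y_j=q_j$. Each terminal is used by only one wire, so these $k$ paths are disjoint. They cover all the pieces, and their other internal vertices form a set $Z'\subseteq Z$. By \eqref{eq:count}, $|Z'|=h$. Now (A2) gives a copy of $\mcl F$ in $\mcl F^*-Z'$, which completes the copy of $\mcl H$.
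\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $pn<\log^4n$, then $t=1$ and $K_\Delta$ has at most $\log^8n$ edges. So (i) follows from Theorem~\ref{th:general}.

For (ii), we pass to a subset on which the degrees are controlled. If $X$ is the set of vertices of degree greater than $2d$ in $G_i$, then $d|X|\le\beta\sqrt{|X|n}$, so $|X|\le n/K^2$. Delete these vertices for every $i$. Then repeatedly delete a vertex that has fewer than $d/4$ remaining neighbors in some color. Suppose that $x\ge1$ vertices have been deleted in this second step, and that the remaining set $U$ has at least $n/2$ vertices. Let $X$ be the set of the corresponding vertex--color pairs. Then
\[
xd/4>e(X,U)\ge xd/2-\beta\sqrt{txn},
\]
so $x<16tn/K^2$. Since $t/K^2=o(1)$, the process stops at a set $U$ with $|U|\ge n-17tn/K^2=(1-o(1))n$. All degrees in $\mcl G[U]$ lie between $d/4$ and $2d$. After enlarging $C$, Theorem~\ref{th:general} applies to $\mcl G[U]$ with $\eps/2$ in place of $\eps$: case (a) holds if $pn\ge\log^4n$, and case (b) holds otherwise.
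\end{proof}

\end{document}
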